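\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\monster}{\mathfrak U}
\newcommand{\NIP}{\mathsf{NIP}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\pow}[2]{#1^{(#2)}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Av}{Av}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{notation}[defin]{Notation}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{ass}[defin]{Assumption}
\newtheorem{question}[defin]{Question}
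\newtheorem{prob}[defin]{Problem}
\newtheorem{cntrex}[defin]{Counterexample}
\newtheorem*{claim}{Claim}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square_{\mathrm{Claim}}$}}{\end{proof}}

\title{Idempotent measures in NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under $\NIP$, we classify the generically stable Keisler measures on a group which are idempotent for convolution: they are precisely the invariant measures of its type-definable fsg subgroups. This solves the $\NIP$ case of a problem of Chernikov, Gannon and Krupi\'nski, for measures and for types. As an application, finitely supported measures which are almost idempotent on definable sets are almost invariant, with bounds not depending on the size of the support.
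\end{abstract}

A probability measure on a compact group equals its own convolution square exactly when it is the Haar measure of a closed subgroup. This theorem of Kawada and It\^o~\cite{ki}, later extended to locally compact groups (see~\cite{pym}), allows one to recognise subgroups from a single equation. Here we prove its counterpart for groups in $\NIP$ theories, where no topology is at hand and Borel measures give way to Keisler measures.

Let $G$ be a type-definable group in a monster model $\monster$. The \emph{convolution} $\lambda*\kappa$ of two definable global measures on $G$ is the image of their Morley product under multiplication, and $\mu$ is \emph{idempotent} iff $\mu*\mu=\mu$. A translation-invariant definable measure on a type-definable subgroup is idempotent. Order provides further idempotents, such as the type of a positive infinitesimal in an ordered group, which has trivial stabiliser. One therefore restricts to \emph{generically stable} measures. Under $\NIP$ these include the ultralimits of finitely supported measures, and the subgroups carrying an invariant one are the \emph{fsg} groups, the model-theoretic analogue of compact groups~\cite{hps}.

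Does every idempotent generically stable measure come from a subgroup? In stable theories the answer is positive, by Newelski~\cite{newelski} for types and by Chernikov and Gannon~\cite{cg} for measures. Chernikov, Gannon and Krupi\'nski~\cite{cgk} posed the problem in general, calling the desired property \emph{generic transitivity}. They proved it for measures when $G$ is abelian, and for types in some further cases, among them rosy theories and inp-minimal groups. To our knowledge it has remained open for $\NIP$ groups, even for types. Our main theorem settles this case.

\begin{alphthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be a type-definable group in an $\NIP$ theory. A generically stable measure $\mu$ on $G$ is idempotent if and only if it concentrates on its stabiliser, and it is then the only left-invariant measure on this group. Hence $\mu\mapsto\Stab(\mu)$ is a bijection between the idempotent generically stable measures on $G$ and the type-definable fsg subgroups of $G$.
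\end{alphthm}

For types, this takes the following form.

\begin{alphthm}[Corollary~\ref{co:types}]
In an $\NIP$ theory, every idempotent generically stable type $p$ on a group is the unique invariant type of a connected type-definable subgroup. If $(a,b)$ realises $p\otimes p$, then so does $(ab,a)$.
\end{alphthm}

The strategy has a parallel in Mennuni's study of domination in o-minimal theories. His Idempotency Lemma~\cite[Lemma~2.3]{mennuni} is proven in three steps: one repeats a definable configuration, checks by induction that the repetitions form a Morley sequence, and observes that a fixed finite tuple cannot control arbitrarily many of its terms. We need no statement from~\cite{mennuni}, but the proof of our main lemma has similar steps, with generic stability in the role of dimension. It says that, if a random walk with idempotent steps is cut along two disjoint sets of times, then the two resulting tuples of increments are independent, however the times interleave. After the preliminaries of Section~\ref{sec:prelim}, we prove it in Section~\ref{sec:indep}.

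A simpler fact of this kind, that a long product is independent of most of its factors, underlies the abelian case in~\cite{cgk}. Without commutativity it only gives information on the factors in the middle, whereas one needs the first or the last. In Section~\ref{sec:class} we get around this by showing that a middle factor which does not stabilise $\mu$ would let us code subsets by interleavings, against $\NIP$.

In Section~\ref{sec:almost} we deduce a finitary statement. For a formula $\phi(x,y)$, let $d_\phi(\lambda,\kappa)$ be the supremum over $c$ of $\abs{\lambda(\phi(x,c))-\kappa(\phi(x,c))}$, and let $\delta_g$ be the Dirac measure at $g$.

\begin{alphthm}[Theorem~\ref{thm:almost}]
Let $G$ be a definable group in an $\NIP$ theory. For every formula $\phi$ and $\epsilon>0$ there are a finite set of formulas $\Delta$ and $\eta>0$ with the following property. If $\nu$ is a finitely supported probability measure on $G$ with $d_\psi(\nu*\nu,\nu)<\eta$ for all $\psi\in\Delta$, then the set of $g$ with $d_\phi(\delta_g*\nu,\nu)>\epsilon$ has $\nu$-measure less than $\epsilon$.
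\end{alphthm}

The problem of~\cite{cgk} also makes sense outside $\NIP$, and we do not solve it there. This and other questions are collected in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Throughout, $T$ is a complete $\NIP$ theory with monster model $\monster$, and $M$ denotes a small model. Variables may be finite tuples, and definable sets may use parameters. A \emph{measure} is a finitely additive probability measure on the definable subsets of a product of sorts of $\monster$. Its restriction to $M$ is identified with a regular Borel measure on the space of types over $M$, and its \emph{support over $M$} is the set of types all of whose formulas have positive measure. A measure \emph{concentrates} on a type-definable set $X$, or is a measure \emph{on} $X$, iff every definable superset of $X$ has measure $1$. By compactness, two type-definable sets on which the same measure concentrates must meet.

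We fix a type-definable group $G$ and name the parameters needed to define it. Multiplication and inversion are restrictions of definable functions, which we extend arbitrarily to the whole ambient sort. The group laws may fail outside $G$. This is harmless, since a formula true on $G^r$ has measure $1$ for every measure on $G^r$.

We write $f_*\lambda$ for the pushforward of $\lambda$ along a definable function $f$, and $\lambda^{-1}$ for its pushforward along inversion. For $a=(a_1,\ldots,a_N)$, we set $\Av(a)\coloneqq\frac1N\sum_j\delta_{a_j}$. The distances $d_\phi$ are as in the introduction.

\subsection{Generically stable measures}

We refer to~\cite{hps} and~\cite[Chapter~7]{simon} for the material of this subsection.

\begin{defin}
Let $\lambda(x)$ be a measure.
\begin{enumerate}
\item It is \emph{definable over} a small set $A$ iff, for every formula $\phi(x,y)$ over $A$, the number $\lambda(\phi(x,c))$ is a continuous function of $\tp(c/A)$.
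\item It is \emph{generically stable} iff there is $M$ such that $\lambda$ is definable over $M$ and every formula of positive measure has a solution in $M$.
\item If $\lambda$ is definable and $\kappa(y)$ is a measure, their \emph{Morley product} is given by
\[
(\lambda\otimes\kappa)(\phi(x,y))\coloneqq\int\lambda(\phi(x,b))\,d\kappa(b).
\]
The integral is over $S_y(A)$, for any small $A$ over which $\lambda$ and $\phi$ are definable. We write $\pow\lambda N$ for the product of $N$ copies of $\lambda$.
\end{enumerate}
\end{defin}

\begin{fact}[{\cite[Section~3]{hps}; see also~\cite{assoc}}]\label{fact:product}
Generically stable measures are closed under Morley products and definable pushforwards. On such measures $\otimes$ is associative, $\lambda(x)\otimes\kappa(y)=\kappa(y)\otimes\lambda(x)$, and $(f\times g)_*(\lambda\otimes\kappa)=f_*\lambda\otimes g_*\kappa$.
\end{fact}

\begin{fact}[{\cite[Theorem~3.2]{hps}}]\label{fact:fim}
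Let $\lambda$ be generically stable and definable over $M$. Given $\phi(x,y)$ and $\epsilon>0$, for every large enough $N$ there is a formula $\theta(x_1,\ldots,x_N)$ over $M$ such that $\pow\lambda N(\theta)>1-\epsilon$ and every solution $a$ of $\theta$ satisfies $d_\phi(\Av(a),\lambda)<\epsilon$.
\end{fact}

The next lemma is a case of~\cite[Proposition~3.3]{hps}. We recall the argument, since we need it over a base which is not a model.

\begin{lemma}\label{lemma:unique}
Let $\lambda,\kappa$ be generically stable, with $\lambda$ definable over $M$ and $\kappa$ definable over $A\supseteq M$. If $\lambda\restr A=\kappa\restr A$, then $\lambda=\kappa$.
\end{lemma}
\begin{proof}
If the left factor of a Morley product is definable over $A$, then the restriction of the product to $A$ sees the right factor only through its restriction to $A$. So, if $\pow\kappa N$ and $\pow\lambda N$ agree over $A$, then over $A$ we have
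\[
\kappa\otimes\pow\kappa N=\kappa\otimes\pow\lambda N=\pow\lambda N\otimes\kappa=\pow\lambda N\otimes\lambda.
\]
By induction, $\pow\kappa N$ and $\pow\lambda N$ agree over $A$ for all $N$.

Fix $\phi(x,c)$ and $0<\epsilon<1/2$, and take $\theta$ from Fact~\ref{fact:fim} for $\lambda$, with $N$ large. Then $\pow\kappa N(\theta)>1-\epsilon$. By Chebyshev's inequality, the set of $a$ such that $\Av(a)(\phi(x,c))$ is within $\epsilon$ of $\kappa(\phi(x,c))$ also has $\pow\kappa N$-measure greater than $1-\epsilon$. A point in both sets shows that $\lambda$ and $\kappa$ differ by at most $2\epsilon$ on $\phi(x,c)$.
\end{proof}

The following is our substitute for counting dimensions. Informally, a tuple which stands in the same relation to all terms of a long Morley sequence is independent of each of them.

\begin{lemma}\label{lemma:average}
Let $\lambda(x)$ be generically stable, and let $\rho(x,y)$ be a measure with marginal $\kappa(y)$. Suppose that for every $N$ there is a measure $\omega(x_1,\ldots,x_N,y)$ with marginal $\pow\lambda N$ on $(x_1,\ldots,x_N)$, and with marginal $\rho$ on each $(x_j,y)$. Then $\rho=\lambda\otimes\kappa$.
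\end{lemma}
\begin{proof}
Fix $\phi(x,y)$ and $\epsilon>0$, and take $N$ and $\theta$ from Fact~\ref{fact:fim}. Over a model containing all parameters, the function
\[
\tp(a,b)\longmapsto\Av(a)(\phi(x,b))-\lambda(\phi(x,b))
\]
is continuous. Its absolute value is at most $\epsilon$ on $\theta$, and at most $1$ everywhere. Hence its integral with respect to $\omega$, which is $\rho(\phi)-(\lambda\otimes\kappa)(\phi)$, has absolute value at most $2\epsilon$.
\end{proof}

\subsection{Letters and laws}

By Fact~\ref{fact:product}, the generically stable measures on $G$ form a semigroup under the convolution $(\lambda*\kappa)(\phi(x))\coloneqq(\lambda\otimes\kappa)(\phi(xy))$. The same fact allows us to borrow some language from probability.

\begin{notation}
Let $\mu$ be a generically stable measure on $G$. To call $x_1,\ldots,x_r$ \emph{letters} means to equip these variables with the measure $\pow\mu r$. A \emph{random variable} is a definable function of the letters, and its \emph{law} is the pushforward of $\pow\mu r$ along it. Random variables are \emph{independent} iff their joint law is the Morley product of their laws.
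\end{notation}

All laws are generically stable. Functions of disjoint sets of letters are independent, and so are definable functions of independent random variables. Moreover, since the factors of $\pow\mu r$ commute, we may single out any letter, say $x_1$, and compute
\begin{equation}\label{eq:fubini}
\pow\mu r(\phi(x_1,\ldots,x_r))=\int\pow\mu{r-1}(\phi(b,x_2,\ldots,x_r))\,d\mu(b).
\end{equation}
Over a model $M$ over which $\mu$ and $\phi$ are definable, the integrand is continuous, and only its values on the support of $\mu$ over $M$ matter.

\section{Cutting a random walk}\label{sec:indep}

\begin{ass}\label{ass:idem}
Until the end of Subsection~\ref{subsec:shatter}, $\mu$ is an idempotent generically stable measure on $G$.
\end{ass}

\subsection{Invisible elements}

\begin{defin}
An element $g\in G$ is \emph{invisible} iff $\mu*\delta_g*\mu=\mu$.
\end{defin}

Idempotency says that $1$ is invisible. Note that the equality above is one of global measures, so it also concerns formulas whose parameters depend on $g$.

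\begin{lemma}\label{lemma:invisible}
Let $g,h$ be invisible, and let $M$ be a model containing them over which $\mu$ is definable. If $\tp(b/M)$ is in the support of $\mu$ over $M$, then $gbh$ is invisible.
\end{lemma}
\begin{proof}
Let $u,x,v$ be letters, and let $\rho$ be the law of $(x,ugxhv)$. Given $N$, take letters $u_0,\ldots,u_N,x_1,\ldots,x_N$ and set
\[
s\coloneqq u_0\,gx_1h\,u_1\,gx_2h\,u_2\cdots u_{N-1}\,gx_Nh\,u_N.
\]
For each $j$ we can write $s=U\,gx_jh\,V$, where $U$ ends with $u_{j-1}$ and $V$ starts with $u_j$. The variables $U,x_j,V$ are independent, and have law $\mu$ because $g$ and $h$ are invisible. So each $(x_j,s)$ has law $\rho$, while $s$ has law $\mu$. By Lemma~\ref{lemma:average}, $\rho=\mu\otimes\mu$.

Put $\nu_b\coloneqq\mu*\delta_{gbh}*\mu$, and let $\phi(x,z)$ be a formula over $M$. Both $\nu_b(\phi(b,z))$ and $\mu(\phi(b,z))$ are continuous functions of $\tp(b/M)$. By~\eqref{eq:fubini}, their integrals with respect to $\mu$ over the clopen set defined by $\psi(x)$ are $\rho(\psi\land\phi)$ and $(\mu\otimes\mu)(\psi\land\phi)$ respectively. These are equal for every $\psi$ over $M$, so the two functions agree on the support of $\mu$.

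Hence, if $\tp(b/M)$ is in the support, then $\nu_b\restr Mb=\mu\restr Mb$. As $\nu_b$ is generically stable and definable over $Mb$, Lemma~\ref{lemma:unique} gives $\nu_b=\mu$.
\end{proof}

\subsection{The Independence Lemma}

\begin{defin}
A \emph{walk} is a formal expression
\[
x_1\,g_1\,x_2\,g_2\cdots g_{r-1}\,x_r
\]
in which the $x_i$ are distinct letters and the $g_i$, its \emph{constants}, are invisible elements. The place between $x_i$ and $x_{i+1}$, occupied by $g_i$, is the \emph{gap} $i$. The \emph{increment} between two gaps $i<j$ is the random variable
\[
w_{ij}\coloneqq x_{i+1}\,g_{i+1}\,x_{i+2}\cdots g_{j-1}\,x_j.
\]
For a nonempty set of gaps $A=\set{i_0<\cdots<i_n}$, let $\xi_A\coloneqq(w_{i_0i_1},\ldots,w_{i_{n-1}i_n})$.
\end{defin}

Thus the constants sitting at the gaps of $A$ do not occur in $\xi_A$, and $\xi_A$ is the empty tuple if $\abs A=1$.

\begin{rem}\label{rem:pattern}
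Since the constants are invisible, every increment has law $\mu$. The coordinates of $\xi_A$ use disjoint sets of letters, so $\xi_A$ has law $\pow\mu{\abs A-1}$.

If $A\subseteq C$, then $\xi_A$ is a definable function of $\xi_C$, obtained by multiplying consecutive coordinates of $\xi_C$ and the constants between them. Take $C=A\cup B$. It follows that the joint law of $\xi_A$ and $\xi_B$ depends only on the order in which the gaps of $A$ and $B$ occur, and on the constants at these gaps.
\end{rem}

\begin{lemma}[Independence Lemma]\label{lemma:indep}
If $A$ and $B$ are disjoint nonempty sets of gaps in a walk, then $\xi_A$ and $\xi_B$ are independent. In other words, $(\xi_A,\xi_B)$ has law $\pow\mu{\abs A+\abs B-2}$.
\end{lemma}
\begin{proof}
We use induction on $\abs A$, for all walks and all $B$ at once. The case $\abs A=1$ is contained in Remark~\ref{rem:pattern}. Let $n\ge1$, and assume the lemma whenever $\abs A=n$. We first treat a special case of the next step.

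\begin{claim}
The lemma holds if $A=\set{i_0<\cdots<i_n}$ and no gap of $B$ lies between $i_0$ and $i_1$.
\end{claim}
\begin{claimproof}
By Remark~\ref{rem:pattern}, we may assume that the walk has no gaps outside $A\cup B$. Then a single letter $x$ lies between $i_0$ and $i_1$, and $\xi_A=(x,\xi_{A'})$, where $A'\coloneqq A\setminus\set{i_0}$. Let $g$ and $h$ be the constants at $i_0$ and $i_1$, and put $m\coloneqq n+\abs B-2$.

Let $\phi(x,y,z)$ be a formula, and let $M$ contain its parameters and all the constants, with $\mu$ definable over $M$. Suppose that $\tp(b/M)$ is in the support of $\mu$, and substitute $b$ for $x$. By Lemma~\ref{lemma:invisible} the result is again a walk, in which $i_0$ and $i_1$ have merged into one gap, with constant $gbh$. The substitution leaves $\xi_{A'}$ unchanged, and turns $\xi_B$ into the tuple of increments along $B$ in the new walk. There $A'$ and $B$ are still disjoint, and $\abs{A'}=n$. By the inductive hypothesis, the two tuples have joint law $\pow\mu m$.

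Therefore, by~\eqref{eq:fubini}, the formula $\phi(x,\xi_{A'},\xi_B)$ has measure
\[
\int\pow\mu m(\phi(b,y,z))\,d\mu(b)=\pow\mu{m+1}(\phi(x,y,z)).\qedhere
\]
\end{claimproof}

Now let $A=\set{i_0<\cdots<i_n}$ and $B$ be arbitrary disjoint sets, and let $\rho$ be the law of $(\xi_A,\xi_B)$. Fix $N$. We build a longer walk by replacing, for each $i\in A$, the constant $g_i$ with
\[
g_i\,y_{i,1}\,g_i\,y_{i,2}\cdots y_{i,N-1}\,g_i,
\]
where the $y_{i,l}$ are new letters. So the gap $i$ becomes $N$ consecutive gaps $i^1<\cdots<i^N$, each with constant $g_i$, while the gaps of $B$ are untouched. For $1\le j\le N$, set
\[
A_j\coloneqq\set{i_0^{\,j}}\cup\set{i_k^{\,N+1-j}\mid1\le k\le n}.
\]
These sets are pairwise disjoint. Each $A_j$ interleaves with $B$ as $A$ did, and carries the same constants. By Remark~\ref{rem:pattern}, each $(\xi_{A_j},\xi_B)$ has law $\rho$.

We check that the $\xi_{A_j}$ are independent. Let $j\ge2$ and $C\coloneqq A_1\cup\cdots\cup A_{j-1}$. The first two gaps of $A_j$ are $i_0^{\,j}$ and $i_1^{\,N+1-j}$. If $l<j$, then the first gap of $A_l$ lies before $i_0^{\,j}$, and all its other gaps lie after $i_1^{\,N+1-j}$. So the Claim applies to $A_j$ and $C$, and $\xi_{A_j}$ is independent of $\xi_C$. It is then independent of $(\xi_{A_1},\ldots,\xi_{A_{j-1}})$, which is a definable function of $\xi_C$.

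Hence $(\xi_{A_1},\ldots,\xi_{A_N})$ has law $\pow\lambda N$, where $\lambda\coloneqq\pow\mu n$ is generically stable. As $N$ was arbitrary, Lemma~\ref{lemma:average} shows that $\rho$ is the product of its two marginals.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Coding subsets by interleavings}\label{subsec:shatter}

By the Independence Lemma, the law of $(\xi_A,\xi_B)$ does not record how $A$ and $B$ interleave. We will see that, unless the proposition below holds, one further element of $G$ recovers too much of this information.

The estimate we need is the standard combination of the Sauer--Shelah Lemma with an exponential moment bound (see e.g.~\cite{massart}). For $S,I\subseteq\set{1,\ldots,n}$, put $\langle S,I\rangle\coloneqq\abs{S\cap I}-\abs{S\setminus I}$.

\begin{lemma}\label{lemma:vc}
If $\mathcal S$ is a nonempty family of subsets of $\set{1,\ldots,n}$ of VC-dimension at most $d$, then
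\[
2^{-n}\sum_I\max_{S\in\mathcal S}\langle S,I\rangle\le\sqrt n\,\bigl(d\log(n+1)+1\bigr).
\]
\end{lemma}
\begin{proof}
Call the left-hand side $E$, and let $t\coloneqq n^{-1/2}$. By the Sauer--Shelah Lemma, $\abs{\mathcal S}\le(n+1)^d$. By convexity,
\[
e^{tE}\le\sum_{S\in\mathcal S}2^{-n}\sum_Ie^{t\langle S,I\rangle}=\sum_{S\in\mathcal S}(\cosh t)^{\abs S}\le(n+1)^de^{nt^2/2}.
\]
Now take logarithms.
\end{proof}

\begin{pr}\label{pr:key}
If $a$ is invisible, then $\delta_a*\mu=\mu^{-1}$.
\end{pr}
\begin{proof}
Let $\phi(x)$ be a formula with parameters, and put
\[
p\coloneqq(\delta_a*\mu)(\phi),\qquad q\coloneqq\mu^{-1}(\phi).
\]
It suffices to prove $p\le q$, since this may then be applied to $\neg\phi$. By $\NIP$, the family of the sets $\set{(y,y')\mid\phi(y^{-1}zy')}$, as $z$ varies in the ambient sort, has finite VC-dimension $d$.

Fix $n\ge2$. For tuples $b=(b_1,\ldots,b_{n-1})$ and $c=(c_1,\ldots,c_{n-1})$, and for $1\le k\le n$, define
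\[
\sigma_k(b)\coloneqq b_1b_2\cdots b_{k-1},\qquad\tau_k(c)\coloneqq(ac_1)(ac_2)\cdots(ac_{k-1}),
\]
where empty products equal $1$. For $I\subseteq\set{1,\ldots,n}$, let
\[
S_z(b,c)\coloneqq\set{k\mid\phi(\tau_k(c)^{-1}z\,\sigma_k(b))},\qquad F_I(b,c)\coloneqq\max_z\,\langle S_z(b,c),I\rangle.
\]
The function $F_I$ takes finitely many values, each on a definable set. Let $E_I$ be its integral with respect to $\pow\mu{2n-2}$. For fixed $b$ and $c$, the sets $S_z(b,c)$ form a family of VC-dimension at most $d$. Integrating the bound of Lemma~\ref{lemma:vc}, we get
\begin{equation}\label{eq:upper}
2^{-n}\sum_IE_I\le\sqrt n\,\bigl(d\log(n+1)+1\bigr).
\end{equation}

\begin{claim}
For every $I$ we have $E_I\ge p\abs I-q(n-\abs I)$.
\end{claim}
\begin{claimproof}
Consider the walk
\[
x_0\;u_1\,a\,v_1\;x_1\;u_2\,a\,v_2\;x_2\cdots u_n\,a\,v_n\;x_n,
\]
where the $x_k,u_k,v_k$ are letters and the constants not displayed equal $1$. Let $B$ consist of the $n$ gaps occupied by $a$. Let $A$ consist of the gaps just after $v_k$ for $k\in I$, and of the gaps just before $u_k$ for $k\notin I$. Then $\abs A=n$ and $A\cap B=\emptyset$. By the Independence Lemma~\ref{lemma:indep}, $E_I$ is the expected value of $F_I(\xi_A,\xi_B)$.

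Let $s_k$ be the product of everything strictly to the left of the $k$-th gap of $A$, and define $t_k$ in the same way from $B$. The constants at the gaps of $A$ equal $1$, and those at the gaps of $B$ equal $a$. Therefore
\[
\sigma_k(\xi_A)=s_1^{-1}s_k,\qquad\tau_k(\xi_B)=t_1^{-1}t_k.
\]
For $z\coloneqq t_1^{-1}s_1$, it follows that
\[
\tau_k(\xi_B)^{-1}z\,\sigma_k(\xi_A)=t_k^{-1}s_k=
\begin{cases}
av_k&\text{if }k\in I,\\
u_k^{-1}&\text{if }k\notin I.
\end{cases}
\]
So $k\in S_z(\xi_A,\xi_B)$ has measure $p$ if $k\in I$, and measure $q$ otherwise. Thus $\langle S_z(\xi_A,\xi_B),I\rangle$ has expected value $p\abs I-q(n-\abs I)$, and it is bounded above by $F_I(\xi_A,\xi_B)$.
\end{claimproof}

Averaging the Claim over $I$ and comparing with~\eqref{eq:upper}, we find
\[
\frac{(p-q)\,n}2\le\sqrt n\,\bigl(d\log(n+1)+1\bigr).
\]
Since $p$, $q$ and $d$ do not depend on $n$, we conclude that $p\le q$.
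\end{proof}

\subsection{Idempotents and subgroups}

We now release Assumption~\ref{ass:idem}.

\begin{defin}
The \emph{stabiliser} of a measure $\mu$ on $G$ is the subgroup $\Stab(\mu)\coloneqq\set{g\in G\mid\delta_g*\mu=\mu}$. A measure on a type-definable subgroup $H$ is \emph{left-invariant} iff its stabiliser contains $H$, and \emph{right-invariant} measures are defined symmetrically. We call $H$ \emph{fsg} iff it carries a left-invariant generically stable measure.\footnote{Under $\NIP$ this is a standard reformulation of having finitely satisfiable generics; see~\cite[Section~4]{hps} and~\cite[Chapter~8]{simon}.}
\end{defin}

If $\mu$ is definable over $M$, then $\Stab(\mu)$ is type-definable over $M$. Indeed, for each $\phi$, the condition $\mu(\phi(gx,c))\ne\mu(\phi(x,c))$ is open in $\tp(g,c/M)$, and projections between type spaces are open maps.

\begin{thm}\label{thm:main}
Let $\mu$ be a generically stable measure on $G$, and let $H\coloneqq\Stab(\mu)$. The following are equivalent.
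\begin{enumerate}
\item\label{point:idem} The measure $\mu$ is idempotent.
\item\label{point:conc} The measure $\mu$ concentrates on $H$.
\item\label{point:haar} The measure $\mu$ is a left-invariant measure on some type-definable subgroup $K$ of $G$.
\end{enumerate}
If they hold, then $K=H$ and $\mu=\mu^{-1}$. Moreover, $\mu$ is the only left-invariant measure on $H$, and the only right-invariant one.
\end{thm}
\begin{proof}
Let $\mu$ be definable over $M$, and assume~\ref{point:idem}. Proposition~\ref{pr:key} with $a=1$ gives $\mu=\mu^{-1}$. By the same proposition, every invisible element then lies in $H$. By Lemma~\ref{lemma:invisible} with $g=h=1$, every realisation of a type in the support of $\mu$ over $M$ is invisible. So every $M$-definable superset of $H$ has measure $1$, and~\ref{point:conc} follows by compactness.

The implication $\ref{point:conc}\Rightarrow\ref{point:haar}$ is trivial. Assume~\ref{point:haar}, and integrate over a model over which $K$ is type-definable. All types in the support of $\mu$ lie in $K$, so
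\[
(\mu*\mu)(\phi)=\int(\delta_b*\mu)(\phi)\,d\mu(b)=\mu(\phi),
\]
which proves~\ref{point:idem}. Clearly $K\subseteq H$. If $g\in H$, then $\mu$ concentrates on both $K$ and $gK$, so these cosets meet and $g\in K$.

For uniqueness, note that $\mu=\mu^{-1}$ makes $\mu$ right-invariant. Let $\nu$ be a left-invariant measure on $H$, and fix a formula $\phi(x)$ and $0<\epsilon<1$. Apply Fact~\ref{fact:fim} to $\mu$ and $\phi(xy)$. Since $\pow\mu N$ concentrates on $H^N$, the resulting formula $\theta$ has a solution $a\in H^N$. For every $b\in H$ we have $\mu(\phi(xb))=\mu(\phi)$, hence $\Av(a)(\phi(xb))$ is within $\epsilon$ of $\mu(\phi)$. Its integral with respect to $\nu(b)$ is $\frac1N\sum_j\nu(\phi(a_jy))=\nu(\phi)$. So $\abs{\nu(\phi)-\mu(\phi)}\le\epsilon$, and $\nu=\mu$. The right-invariant case follows by inversion.
\end{proof}

This proves Theorem~\ref{thm:A}. The bijection obtained there also translates absorption into inclusion.

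\begin{co}
If $\mu$ and $\nu$ are idempotent generically stable measures on $G$, then $\mu*\nu=\nu$ if and only if $\Stab(\mu)\subseteq\Stab(\nu)$.
\end{co}
\begin{proof}
Let $K\coloneqq\Stab(\nu)$. If $\Stab(\mu)\subseteq K$, then $\mu$ concentrates on $K$, and $\mu*\nu=\nu$ by integration as above. Conversely, suppose that $\mu*\nu=\nu$. Under $\mu(x)\otimes\nu(y)$, both $y$ and $xy$ concentrate on $K$, hence so does $x=(xy)y^{-1}$. For $g\in\Stab(\mu)$, the measure $\mu$ then concentrates on both $K$ and $gK$, so $g\in K$.
\end{proof}

\begin{co}\label{co:types}
Let $p$ be an idempotent generically stable global type on $G$, and let $H\coloneqq\Stab(p)$. Then $p$ is the unique left-invariant type on $H$, and $H$ has no proper type-definable subgroup of bounded index. If $(a,b)$ realises $p\otimes p$, then so does $(ab,a)$.
\end{co}
\begin{proof}
The first assertion is Theorem~\ref{thm:main} for a two-valued measure. If $K\le H$ is type-definable of bounded index, then $p$ concentrates on exactly one left coset of $K$. This coset is fixed by $H$, so $K=H$.

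The partial type defining $H$ says that translation preserves the defining scheme of $p$. In a larger model, it therefore defines the stabiliser of the definable extension of $p$. If $(a,b)$ realises $p\otimes p$, then $a$ satisfies this partial type, and $b$ realises the definable extension of $p$ to $\monster a$. Hence $ab$ realises this extension too.
\end{proof}

Neither half of the definition of generic stability can be dropped from Theorem~\ref{thm:main}.

\begin{cntrex}
Work in a divisible ordered abelian group. The type of a positive element smaller than all positive elements of $\monster$ is definable and idempotent, and its stabiliser is $\set0$. Next, let $O$ be the convex subgroup generated by a positive element. The type of the cut just above $O$ is finitely satisfiable in a small model and idempotent, and its stabiliser is $O$. Neither type is realised in the stabiliser, nor equal to its own opposite. Types of this form are the generators of the domination monoid in~\cite[Section~4]{mennuni}.
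\end{cntrex}

The proof of Proposition~\ref{pr:key} quantifies over the element $z$, and so uses that the translations form a definable family. For families of types which are merely equivariant under automorphisms, the analogous statement fails.

\begin{cntrex}
Consider the $\NIP$ theory of dense meet-trees with infinite branching. For a node $a$, let $p_a(x)$ be the global type saying that $x>a$, and that $x\wedge d=a$ for all $d>a$ in $\monster$. It is definable over $a$ and generically stable, and all nodes are conjugate. If $b$ realises $p_a$, and $c$ realises $p_b$ in a still larger model, then $c$ realises $p_a$. In this sense the family is idempotent. Nevertheless, $p_b$ is not the definable extension of $p_a$, since only the former contains $x>b$.
\end{cntrex}

\section{Almost idempotent measures}\label{sec:almost}

In this section $G$ is definable. We use the Vapnik--Chervonenkis Theorem in the following form.

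\begin{fact}[{see~\cite[Chapter~6]{simon}}]\label{fact:vc}
For every finite set $\Sigma$ of formulas $\psi(x,y)$ and every $\gamma>0$, there is $N$ with the following property. For each finitely supported probability measure $\nu(x)$ there is an $N$-tuple $a$ from its support such that $d_\psi(\Av(a),\nu)\le\gamma$ for all $\psi\in\Sigma$.
\end{fact}

\begin{thm}\label{thm:almost}
For every formula $\phi(x,y)$ and $\epsilon>0$ there are a finite set of formulas $\Delta$ and $\eta>0$ such that every finitely supported probability measure $\nu$ on $G$ with $d_\psi(\nu*\nu,\nu)<\eta$ for all $\psi\in\Delta$ satisfies
\[
\nu(\set{g\in G\mid d_\phi(\delta_g*\nu,\nu)>\epsilon})<\epsilon.
\]
\end{thm}
\begin{proof}
Absorbing parameters into $y$, we may work with formulas over $\emptyset$. Suppose the statement fails. For each pair $i=(\Delta,\eta)$ with $\eta$ rational, pick a counterexample $\nu_i$, and let $M$ contain all their supports. Take an ultrafilter on the set of pairs along which $\Delta$ eventually contains any given formula and $\eta$ tends to $0$. Embed the corresponding ultrapower $M^*$ of $M$ in $\monster$.

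Given $\Sigma$ and $\gamma$, choose tuples $a^i$ for $\nu_i$ by Fact~\ref{fact:vc}, all of the same length, and let $a$ be their ultraproduct. Put $\alpha_i\coloneqq\Av(a^i)$ and $\alpha\coloneqq\Av(a)$, and call $\alpha$ a \emph{$(\Sigma,\gamma)$-sample}. A bound on the distance $d_\psi$ between two averages is a first-order statement about the tuples. By \L o\'s's Theorem, a $(\Sigma,\gamma)$-sample and a $(\Sigma',\gamma')$-sample are thus at distance at most $\gamma+\gamma'$ for each $\psi\in\Sigma\cap\Sigma'$.

Hence the samples converge to a measure $\mu$ on $G$, with $d_\psi(\alpha,\mu)\le\gamma$ for every $(\Sigma,\gamma)$-sample $\alpha$ and $\psi\in\Sigma$. Being a uniform limit of averages of points of $M^*$, the measure $\mu$ is generically stable. If an $M^*$-definable set $X$ is the ultraproduct of the sets $X_i$, then $\mu(X)$ is the ultralimit of the $\nu_i(X_i)$.

\begin{claim}
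The measure $\mu$ is idempotent.
\end{claim}
\begin{claimproof}
Fix $\psi(x,y)$ and $\gamma>0$. Let $\Sigma$ consist of $\psi(x,y)$, $\psi(xz,y)$ and $\psi(zx,y)$, with $y,z$ as parameter variables, and let $\alpha$ be a $(\Sigma,\gamma)$-sample. Replacing one factor at a time, we get $d_\psi(\mu*\mu,\alpha*\alpha)\le2\gamma$, and likewise $d_\psi(\nu_i*\nu_i,\alpha_i*\alpha_i)\le2\gamma$. For almost all $i$ we have $d_\psi(\nu_i*\nu_i,\nu_i)\le\gamma$, and so $d_\psi(\alpha_i*\alpha_i,\alpha_i)\le4\gamma$. This bound passes to $\alpha$, whence $d_\psi(\mu*\mu,\mu)\le7\gamma$.
\end{claimproof}

Now let $\alpha$ be a sample for $\Sigma=\set{\phi(zx,y)}$ and $\gamma=\epsilon/8$. The set
\[
X\coloneqq\set{g\in G\mid d_\phi(\delta_g*\alpha,\alpha)>\epsilon/2}
\]
is the ultraproduct of the sets $X_i$ defined in the same way from $\alpha_i$. If $g\in\Stab(\mu)$, then $d_\phi(\delta_g*\alpha,\alpha)\le\epsilon/4$, so $X$ is disjoint from $\Stab(\mu)$. By Theorem~\ref{thm:main}, $\mu(X)=0$, hence $\nu_i(X_i)<\epsilon$ for almost all $i$. But $X_i$ contains every $g$ with $d_\phi(\delta_g*\nu_i,\nu_i)>\epsilon$, so $\nu_i$ is not a counterexample.
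\end{proof}

For instance, Theorem~\ref{thm:almost} applies to $\mathrm{GL}_n(\mathbb R)$ and to $\mathrm{GL}_n(\mathbb Q_p)$, with measures tested on semialgebraic sets of bounded complexity. The bounds do not depend on the number of points in the support of $\nu$, nor on how far apart these points are.

\section{Open questions}\label{sec:questions}

We have used $\NIP$ in two ways. Section~\ref{sec:indep} relies on it through the basic properties of generically stable measures, in particular the validity of Fact~\ref{fact:fim} for all powers of $\mu$. Proposition~\ref{pr:key} also needs the formulas $\phi(y^{-1}zy')$ to have finite VC-dimension. What is left of the problem of~\cite{cgk} includes the following.

\begin{question}
Does an idempotent generically stable type concentrate on its stabiliser in every theory? Does it in every $\mathsf{NTP}_2$ theory?
\end{question}

Theorem~\ref{thm:main} is the case $\lambda=\mu$ of a natural statement about stationary measures. Our proof does not extend to it as it stands, because Remark~\ref{rem:pattern} needs products of letters to have the law of a single letter.

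\begin{question}
Let $\lambda$ and $\mu$ be generically stable measures on a group in an $\NIP$ theory, with $\lambda*\mu=\mu$. Must $\lambda$ concentrate on $\Stab(\mu)$?
\end{question}

Finally, the ultraproduct in Section~\ref{sec:almost} gives no explicit constants.

\begin{prob}
Find effective bounds for $\Delta$ and $\eta$ in Theorem~\ref{thm:almost}, for example for semialgebraic subsets of $\mathrm{GL}_n(\mathbb R)$.
\end{prob}

\end{document}
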